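\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sb}{\mathbb S}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Bb}{\mathbb B}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Oc}{\mathcal O}
\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\qq}{\mathfrak q}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\title[A short proof of comparison on the Wasserstein space]{A short proof of comparison for second-order PDEs on the Wasserstein space}
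\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the comparison theorem of Bayraktar, Ekren and Zhang for fully nonlinear parabolic equations on the Wasserstein space that involve the partial Hessian. The proof needs only approximate maximizers of the doubled problem. It rests on the parallelogram law, the finite-dimensional Crandall--Ishii lemma, and an elementary variational principle whose perturbation is linear in the measure.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns viscosity solutions of the equation
\begin{equation}\label{eq:intro}
-\pa_t U=h\big(t,y,\mu,U,D_yU,D^2_{yy}U,D_\mu U,D_{x\mu}U,\mathcal D^2_{y\mu}U,\Hc U\big)
\end{equation}
on $[0,T)\times\R^d\times\Pc_2(\R^d)$. Here the partial Hessian $\Hc U$ is the second derivative of $U$ along translations of $\mu$, and $\mathcal D^2_{y\mu}U$ is the corresponding mixed derivative. Such equations arise in stochastic control with partial observation and in McKean--Vlasov control with common noise. Bayraktar, Ekren and Zhang \cite[Theorem 3.2]{BEZ} proved comparison for \eqref{eq:intro} when one of the two semisolutions is Lipschitz for a Fourier--Wasserstein metric $\rho_F$. Our purpose is to give a simpler proof of their theorem, which is Theorem~\ref{thm:comp} below.

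There are two obstacles: suprema over $\Pc_2(\R^d)$ need not be attained, and Ishii's lemma is a finite-dimensional statement. In \cite{BEZ}, a strict maximum of the doubled problem is first created by the Borwein--Preiss principle. This uses the gauge function of \cite{CGKPR}, which is built from Gaussian smoothing and a dyadic transport estimate. The penalty is then expanded around the maximum to reduce the problem to finite dimensions, and the Borwein--Preiss principle is applied again to return to measures. Finally, the new contact points and their jets are shown to converge.

We never maximize the doubled problem exactly, and our contact points need not converge. Three observations make this possible. First, $\rho_F$ is induced by a map into a Hilbert space. The parallelogram law therefore separates the two measures, with a defect that is automatically small at approximate maximizers, and the same defect controls the error in the gradients. Second, the variational principle, now needed at only one step, has only to prevent second moments from escaping to infinity. A perturbation $\int g\,d\mu$ with $\nabla^2g$ small does this, so no gauge function or auxiliary metric is required; see Lemma~\ref{lem:var}. Third, if the size of the moment penalty is chosen to be a weighted supremum of $u-v$, this penalty also supplies the strict inequality and absorbs the dependence of $h$ on $U$. No change of unknown is needed. The only outside results we use are the Crandall--Ishii lemma in $\R^n$ and textbook facts about convergence of measures.

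We next describe the closest work and the origin of the tools. Fourier metrics in the doubling of variables, and moment penalization in this setting, are due to Soner and Yan \cite{SY1,SY2}. From \cite{BEZ} we keep the metric, the splitting of a measure into its mean and its centered part (see also \cite{GMS}), and the idea of maximizing over the centered part before applying Ishii's lemma. In Hilbert spaces this kind of reduction goes back to Lions \cite{Lions}; see also \cite{CKS}. The midpoint identity we use is the one behind the semigroup property of quadratic inf-convolutions \cite{LL}. The approximate form of Theorem~\ref{thm:ishii} is in the spirit of the fuzzy sum rules of nonsmooth analysis \cite{BZ}, and the weighted supremum is the usual weighted-norm form of Gr\"onwall's argument. Lemma~\ref{lem:var} follows the scheme of successive perturbations of Borwein and Preiss \cite{BP}, while its conclusion is of the type in \cite{Stegall,DGZ}. Bertucci and Lions \cite{BL} recently proved a nonlinear Stegall lemma on $\Pc_p(\R^d)$. Their perturbation is in general not differentiable, so it cannot serve as a test function for \eqref{eq:intro}.

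Several later comparison proofs avoid variational principles by compactness. Daudin, Jackson and Seeger \cite{DJS} treat semilinear equations on the torus. Bayraktar, Ekren, He and Zhang \cite{BEHZ} treat bounded semisolutions on $\Pc_2(\R^d)$ that are semicontinuous for the \emph{weak} topology, under a different structure condition and with no Lipschitz hypothesis. Theirs is the shortest earlier argument we know for a theorem of this kind, and its Ishii lemma is used again in \cite{BEHZ2}. It retains from \cite{BEZ} the exact maximum, the expansion around it and the convergence of contact points. It also does not cover Theorem~\ref{thm:comp}. Indeed, if $V(\mu)$ is the covariance matrix, then $\min\{\Tr V(\mu),1\}$ is bounded and $\rho_F$-Lipschitz, but it is not weakly upper semicontinuous, even after a small multiple of the second moment is subtracted.

Section~\ref{s:prelim} recalls the metric and the derivatives. Section~\ref{s:main} states the approximate Ishii lemma and the comparison theorem. Section~\ref{s:aux} contains the auxiliary results, and the two theorems are proved in Sections~\ref{s:ishii} and~\ref{s:comp}.

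\medskip
\noindent\textbf{Notation.} $\Pc_2(\R^d)$ is the set of probability measures on $\R^d$ with finite second moment. We write $\mu(f)=\int f\,d\mu$, and $m(\mu)$, $V(\mu)$ for the mean and the covariance matrix of $\mu$. The space $\Sb_n$ of symmetric $n\times n$ matrices carries the Frobenius norm. A matrix in $\Sb_{2d}$ is \emph{block diagonal} if its off-diagonal $d\times d$ blocks vanish. We set
\[
\Theta=[0,T]\times\R^d\times\Pc_2(\R^d),\qquad \Oc=[0,T]\times\R^d\times\R^d.
\]
Points of $\Theta$ are written $\theta=(t,y,\mu)$, $\theta_i=(t_i,y_i,\mu_i)$, and so on. We use the projection $\pi:\Theta\to\Oc$ and the weight $w:\Theta\to[1,\infty)$ given by
\[
\pi(\theta)=(t,y,m(\mu)),\qquad w(\theta)=\sqrt{1+|y|^2}+\int|x|^2\,\mu(dx).
\]

\section{The metric and derivatives on the space of measures}\label{s:prelim}

\subsection{The Fourier--Wasserstein metric}
Let $\sigma(dk)=(1+|k|^2)^{-\lambda}dk$ on $\R^d$, where $\lambda=d+7$ as in \cite{BEZ}. All we need from this choice is
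\begin{equation}\label{eq:sigma}
\int(1+|k|)^6\,\sigma(dk)<\infty .
\end{equation}
With $f_k(x)=(2\pi)^{-d/2}e^{-\ii k\cdot x}$, the Fourier transform of the centered part of $\mu$ is
\[
F_\mu(k)=\int f_k(x-m(\mu))\,\mu(dx)=e^{\ii k\cdot m(\mu)}\mu(f_k).
\]
Regard $\Hb=\Sb_d\times L^2(\sigma;\mathbb C)$ as a real Hilbert space, and put
\[
E(\mu)=(V(\mu),F_\mu)\in\Hb .
\]
Translating $\mu$ does not change $E(\mu)$. The metrics of \cite{BEZ} are
\begin{align*}
\rho_F^2(\mu_1,\mu_2)&=|m(\mu_1)-m(\mu_2)|^2+\|E(\mu_1)-E(\mu_2)\|^2,\\
d_F^2(\theta_1,\theta_2)&=|\pi(\theta_1)-\pi(\theta_2)|^2+\|E(\mu_1)-E(\mu_2)\|^2 .
\end{align*}
We write $\ell^2(\theta_1,\theta_2)=|y_1-y_2|^2+\rho_F^2(\mu_1,\mu_2)$, so that $d_F^2=|t_1-t_2|^2+\ell^2$.

The space $\Pc_2(\R^d)$ carries the topology of the Wasserstein distance $W_2$. By \cite[Definition 6.8 and Theorem 6.9]{Villani}, $W_2$-convergence of $(\mu^j)$ is equivalent to weak convergence together with convergence of second moments, and also to weak convergence together with
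\begin{equation}\label{eq:UI}
\lim_{R\to\infty}\sup_j\int_{|x|\ge R}|x|^2\,\mu^j(dx)=0 .
\end{equation}
By Prokhorov's theorem, a sequence satisfying \eqref{eq:UI} thus has a $W_2$-convergent subsequence.

The metric $\rho_F$ induces the same topology. Indeed, $m$ and $E$ are $W_2$-continuous, the latter by dominated convergence. Conversely, if $\rho_F(\mu^j,\mu)\to0$, then the second moments converge and $(\mu^j)$ is tight. Every weak limit point has the same mean and the same Fourier transform as $\mu$, and so equals $\mu$.

\subsection{Derivatives and test functions}
Let $B_\qq$ be the space of Borel functions on $\R^d$ with $\|f\|_\qq=\sup_x|f(x)|/(1+|x|^2)<\infty$. A linear derivative of $\phi:\Pc_2(\R^d)\to\R$ is a continuous function $\frac{\delta\phi}{\delta\mu}(\mu,x)$, belonging to $B_\qq$ for each $\mu$, such that
\[
\frac{d}{ds}\Big|_{s=0^+}\phi(\mu+s(\nu-\mu))=(\nu-\mu)\Big(\frac{\delta\phi}{\delta\mu}(\mu,\cdot)\Big)\qquad\text{for all }\mu,\nu\in\Pc_2(\R^d).
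\]
Its gradient and Hessian in $x$ are denoted by $D_\mu\phi$ and $D_{x\mu}\phi$.

\begin{definition}
A \emph{test function} (a partially $C^2$-regular function in \cite{BEZ}) is a continuous $\phi:\Theta\to\R$ such that $(t,y,z)\mapsto\phi(t,y,(I_d+z)_\sharp\mu)$ is $C^{1,2,2}$, the derivatives $D_\mu\phi$ and $D_{x\mu}\phi$ exist with entries in $B_\qq$, and all these derivatives are jointly continuous.
\end{definition}

We group the derivatives as
\[
D\phi=(D_y\phi,D_\mu\phi,D_{x\mu}\phi)\in\Bb,\qquad
D^2\phi=\begin{pmatrix}D^2_{yy}\phi&\mathcal D^2_{y\mu}\phi\\(\mathcal D^2_{y\mu}\phi)^\top&\Hc\phi\end{pmatrix}\in\Sb_{2d}.
\]
Here $\Bb=\R^d\times B_\qq^d\times B_\qq^{d\times d}$ carries the sum norm, and $D^2\phi(\theta)$ is by definition the Hessian of $(y,z)\mapsto\phi(t,y,(I_d+z)_\sharp\mu)$ at $z=0$. Equation \eqref{eq:intro} becomes
\begin{equation}\label{eq:pde}
-\pa_tU=h(\theta,U,DU,D^2U),\qquad h:\Theta\times\R\times\Bb\times\Sb_{2d}\to\R .
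\end{equation}

If $\psi(t,y,m)$ is smooth and $g\in C^2(\R^d)$ has bounded Hessian, then $\phi(\theta)=\psi(\pi(\theta))+\mu(g)$ is a test function, with linear derivative $\nabla_m\psi\cdot x+g(x)$. Hence
\begin{equation}\label{eq:simple}
D\phi=(\nabla_y\psi,\ \nabla_m\psi+\nabla g,\ \nabla^2g),\qquad
D^2\phi=\nabla^2_{(y,m)}\psi+\diag\big(0,\mu(\nabla^2g)\big).
\end{equation}
In particular $w$ is a test function, $D^2w$ is block diagonal, and
\begin{equation}\label{eq:c0}
c_0:=\sup_\Theta\big(\|Dw\|+|D^2w|\big)<\infty .
\end{equation}
By \eqref{eq:simple} and Lemma~\ref{lem:der}(a) below, $d_F^2(\cdot,\theta_2)$ is also a test function. We set
\[
P(\theta_1,\theta_2)=\tfrac12D\big[d_F^2(\cdot,\theta_2)\big](\theta_1)\in\Bb .
\]

\section{Viscosity solutions and main results}\label{s:main}

\begin{definition}\label{def:visc}
An upper semicontinuous $u:\Theta\to\R$ is a \emph{viscosity subsolution} of \eqref{eq:pde} if
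\[
-\pa_t\phi(\theta)\le h(\theta,u(\theta),D\phi(\theta),D^2\phi(\theta))
\]
whenever $\phi$ is a test function, $t<T$, and $u-\phi$ has a local maximum at $\theta$ relative to $\Theta$. \emph{Supersolutions} are lower semicontinuous and satisfy the reverse inequality at local minima.
\end{definition}

\subsection{An approximate Ishii lemma}
For $\e>0$ and symmetric matrices $X_1,X_2$ of the same size, consider the usual condition
\begin{equation}\label{eq:matrix}
-\frac3\e\begin{pmatrix}I&0\\0&I\end{pmatrix}\le\begin{pmatrix}X_1&0\\0&X_2\end{pmatrix}\le\frac3\e\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\end{equation}
The next result replaces \cite[Theorem 3.1]{BEZ}. It does not assume that a maximum exists.

\begin{thm}\label{thm:ishii}
Let $U_1,U_2:\Theta\to\R$ be upper semicontinuous, with $U_i+\delta w$ bounded above for some $\delta>0$. Let $\e,\kappa>0$ and
\begin{equation}\label{eq:Phi}
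\Phi(\theta_1,\theta_2)=U_1(\theta_1)+U_2(\theta_2)-\frac1{2\e}d_F^2(\theta_1,\theta_2).
\end{equation}
Then there are $\theta_1,\theta_2\in\Theta$ with $\Phi(\theta_1,\theta_2)\ge\sup\Phi-\kappa$, matrices $X_1,X_2\in\Sb_{2d}$ satisfying \eqref{eq:matrix}, and test functions $\phi_1,\phi_2$ with the following properties for $\{i,j\}=\{1,2\}$. The function $U_i-\phi_i$ has a local maximum at $\theta_i$, the matrix $D^2\phi_i(\theta_i)-X_i$ is block diagonal, and
\begin{equation}\label{eq:jets}
\Big|\pa_t\phi_i(\theta_i)-\frac{t_i-t_j}{\e}\Big|+\Big\|D\phi_i(\theta_i)-\frac{P(\theta_i,\theta_j)}{\e}\Big\|+\big|D^2\phi_i(\theta_i)-X_i\big|\le\kappa .
\end{equation}
\end{thm}

\subsection{The comparison theorem}

\begin{assumption}\label{ass}
\leavevmode
\begin{itemize}
\item[(i)] There is $L\geq0$ such that, whenever $X-X'$ is block diagonal,
\[
|h(\theta,r,Q,X)-h(\theta,r',Q',X')|\le L|r-r'|+Lw(\theta)\big(\|Q-Q'\|+|X-X'|\big).
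\]
\item[(ii)] For each $C>0$ there is a modulus of continuity $\omega_C$ such that
\[
h\Big(\theta_1,r,\frac{P(\theta_1,\theta_2)}\e,X_1\Big)-h\Big(\theta_2,r,\frac{P(\theta_1,\theta_2)}\e,-X_2\Big)\le\omega_C\big(d_F(\theta_1,\theta_2)\big)\,w(\theta_1)
\]
whenever $\e>0$, $r\in\R$, $t_1,t_2<T$, $\ell(\theta_1,\theta_2)\le C\e$, and $X_1,X_2\in\Sb_{2d}$ satisfy \eqref{eq:matrix}.
\end{itemize}
\end{assumption}

\begin{thm}\label{thm:comp}
Let Assumption~\ref{ass} hold, and let $u$ be a viscosity subsolution and $v$ a viscosity supersolution of \eqref{eq:pde}. Suppose that $u$ and $-v$ are bounded above, that both have a modulus of continuity in $t$ independent of $(y,\mu)$, and that one of them is $d_F$-Lipschitz in $(y,\mu)$, uniformly in $t$. If $u(T,\cdot)\le v(T,\cdot)$, then $u\le v$ on $\Theta$.
\end{thm}

\begin{rmk}
Theorem~\ref{thm:comp} is \cite[Theorem 3.2]{BEZ} at full strength, for the following reasons.

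(i) Assumption~\ref{ass} consists of the two inequalities in \cite[Assumption 3.1(i),(ii)]{BEZ}. The weight there is $1+|y|+\int|x|^2d\mu$, which lies between $w$ and $2w$. The gradient in (ii) is written there in terms of the derivatives at $\mu_1$ of
\[
\Psi(\mu)=2\|E(\mu)-E(\mu_1)\|^2+2\langle E(\mu),E(\mu_1)-E(\mu_2)\rangle .
\]
It equals $P(\theta_1,\theta_2)/\e$, because $\Psi(\mu)-\|E(\mu)-E(\mu_2)\|^2$ is a constant plus $\|E(\mu)-E(\mu_1)\|^2$, whose linear derivative vanishes at $\mu_1$. The remaining hypotheses in \cite{BEZ}, joint continuity of $h$ and monotonicity in $X$, are not used here.

(ii) Semicontinuity, which is part of Definition~\ref{def:visc}, is automatic for a Lipschitz semisolution. For the other one it is implicit in \cite[Theorem 3.2]{BEZ}: it is used in Step 3 of the proof there, and it cannot be omitted. To see this, let $d=1$, $h=0$, $v=0$ and $u=(T-t)b(y)$, where $b(p/q)=1-1/q$ on reduced fractions and $b=0$ on the irrationals. Since $b<1=\limsup b$ at every point, no continuous function touches $u$ from above at a time $t<T$. The subsolution inequality then holds vacuously, but $u\le v$ fails.
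\end{rmk}

\section{Auxiliary results}\label{s:aux}

\subsection{Differentiability of the metric}
The following computation is essentially the one in \cite[Sections 5 and 7]{BEZ}.

\begin{lemma}\label{lem:der}
There are linear maps $A_\mu:\Hb\to\Bb$ and a constant $C$ such that:
\begin{itemize}
\item[(a)] for $c\in\Hb$, $\phi(\theta)=\|E(\mu)-c\|^2$ is a test function, with $D\phi=2A_\mu(E(\mu)-c)$ and $D^2\phi=0$;
\item[(b)] $\|A_\mu\xi\|\le C(1+|m(\mu)|)\|\xi\|$ for all $\xi\in\Hb$;
\item[(c)] $\|P(\theta_1,\theta_2)+P(\theta_2,\theta_1)\|\le C\rho_F^2(\mu_1,\mu_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $m=m(\mu)$ and $\xi=(M,\zeta)$. Along a segment $\mu_s=\mu+s(\nu-\mu)$, the derivative of $F_{\mu_s}(k)=e^{\ii k\cdot m(\mu_s)}\mu_s(f_k)$ is $O(1+|k|)$. So $s\mapsto E(\mu_s)$ is differentiable in $\Hb$, and the product rule gives $\frac d{ds}\big|_{s=0}\langle E(\mu_s),\xi\rangle=(\nu-\mu)(\Lambda_{\mu,\xi})$, where
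\[
\Lambda_{\mu,\xi}(x)=(x-m)^\top M(x-m)+\re\int\big(f_k(x-m)+\ii k\cdot x\,F_\mu(k)\big)\overline{\zeta(k)}\,\sigma(dk).
\]
Set $A_\mu\xi=(0,\nabla\Lambda_{\mu,\xi},\nabla^2\Lambda_{\mu,\xi})$. Explicitly,
\begin{align*}
\nabla\Lambda_{\mu,\xi}(x)&=2M(x-m)+\re\int\ii k\big(F_\mu(k)-f_k(x-m)\big)\overline{\zeta(k)}\,\sigma(dk),\\
\nabla^2\Lambda_{\mu,\xi}(x)&=2M-\re\int kk^\top f_k(x-m)\overline{\zeta(k)}\,\sigma(dk).
\end{align*}
By \eqref{eq:sigma} and Cauchy--Schwarz, $\int(1+|k|)^3|\zeta|\,d\sigma\le C\|\xi\|$. This justifies the differentiations, gives joint continuity in $(\mu,\xi,x)$, and proves (b). Part (a) follows from the chain rule and the translation invariance of $E$.

For (c), let $m_i=m(\mu_i)$ and $\xi=E(\mu_1)-E(\mu_2)$. By (a) and \eqref{eq:simple},
\begin{equation}\label{eq:P}
P(\theta_1,\theta_2)=(y_1-y_2,\ m_1-m_2,\ 0)+A_{\mu_1}\big(E(\mu_1)-E(\mu_2)\big),
\end{equation}
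so the sum in (c) is $A_{\mu_1}\xi-A_{\mu_2}\xi$. The terms containing $F_{\mu_1}-F_{\mu_2}=\zeta$ contribute $\re\int\ii k|\zeta|^2d\sigma=0$. Since $f_k$ is $|k|$-Lipschitz, the others are bounded by $C|m_1-m_2|\,\|\xi\|\le C\rho_F^2(\mu_1,\mu_2)$, uniformly in $x$.
\end{proof}

\subsection{A linear variational principle}

\begin{lemma}\label{lem:var}
Let $B\subset\Oc$ be compact and nonempty, let $G:\pi^{-1}(B)\to\R$ be upper semicontinuous and bounded above, and let $\eta>0$. There is $g\in C^2(\R^d)$ with
\begin{equation}\label{eq:g}
0\le g(x)\le\eta|x|^2,\qquad|\nabla g(x)|\le\eta|x|,\qquad|\nabla^2g(x)|\le\eta,
\end{equation}
such that $\theta\mapsto G(\theta)-\mu(g)$ attains its maximum on $\pi^{-1}(B)$.
\end{lemma}

\begin{proof}
Fix a smooth $\tau\ge0$ with $|\nabla^2\tau|\le\eta$ that vanishes near $0$ and equals $\alpha|x|^2$ for $|x|\ge1$, for some $\alpha>0$. Each $\tau_R=R^2\tau(\cdot/R)$ satisfies \eqref{eq:g}. For every $\mu$, dominated convergence gives $\mu(\tau_R)\to0$ as $R\to\infty$.

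Let $G_1=G$. Given $G_n$, with supremum $s_n$, choose $\theta^n$ and then $R_n$ such that
\[
G_n(\theta^n)\ge s_n-4^{-n},\qquad\mu^j(\tau_{R_n})\le2^{-n}\quad\text{for }j\le n,
\]
and put $G_{n+1}(\theta)=G_n(\theta)-2^{-n}\mu(\tau_{R_n})$. The function $g=\sum_{n\ge1}2^{-n}\tau_{R_n}$ is $C^2$ and satisfies \eqref{eq:g}. Let $G_\infty(\theta)=G(\theta)-\mu(g)$, with supremum $s_\infty$. Then
\begin{equation}\label{eq:sn}
s_n\ge s_\infty\ge G_\infty(\theta^n)\ge G_n(\theta^n)-\sum_{k\ge n}4^{-k}\ge s_n-3\cdot4^{-n},
\end{equation}
so $(\theta^n)$ is a maximizing sequence for $G_\infty$. For $j>n$, \eqref{eq:sn} also gives
\[
2^{-n}\mu^j(\tau_{R_n})\le G_n(\theta^j)-G_j(\theta^j)\le s_n-s_\infty+4^{-j}\le4\cdot4^{-n}.
\]
Hence $\alpha\int_{|x|\ge R_n}|x|^2d\mu^j\le\mu^j(\tau_{R_n})\le4\cdot2^{-n}$ for all $j$ and $n$, which implies \eqref{eq:UI}. A subsequence of $(\theta^j)$ therefore converges in the closed set $\pi^{-1}(B)$. Since $G_\infty$ is upper semicontinuous, the limit is a maximizer.
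\end{proof}

\subsection{The finite-dimensional lemma}
We quote \cite[Theorem 3.2]{CIL} for the quadratic penalty on the locally compact set $\Oc$, with the definition of the closed jets written out.

\begin{lemma}[Crandall--Ishii]\label{lem:CI}
Let $a_1,a_2:\Oc\to\R$ be upper semicontinuous, and let $(\hat z_1,\hat z_2)$ maximize $a_1(z_1)+a_2(z_2)-|z_1-z_2|^2/(2\e)$ over $\Oc^2$. There are $Y_1,Y_2\in\Sb_{2d+1}$ satisfying \eqref{eq:matrix} and, for $\{i,j\}=\{1,2\}$, sequences $z_i^n\in\Oc$, $p_i^n\in\R^{2d+1}$, $Y_i^n\in\Sb_{2d+1}$ such that
\[
\big(z_i^n,a_i(z_i^n),p_i^n,Y_i^n\big)\to\big(\hat z_i,a_i(\hat z_i),(\hat z_i-\hat z_j)/\e,Y_i\big)
\]
and, for each $n$, as $z\to z_i^n$ in $\Oc$,
\[
a_i(z)\le a_i(z_i^n)+p_i^n\cdot(z-z_i^n)+\tfrac12(z-z_i^n)^\top Y_i^n(z-z_i^n)+o(|z-z_i^n|^2).
\]
\end{lemma}

\section{Proof of the approximate Ishii lemma}\label{s:ishii}

In Step 1 we separate the two measures at the midpoint of an approximate maximizer. Step 2 produces test functions on $\Oc$, and Step 3 lifts them to $\Theta$. In Step 4 we read off their derivatives.

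\begin{proof}[Proof of Theorem~\ref{thm:ishii}]
Let $S=\sup\Phi<\infty$ and $\eta\in(0,1)$. Throughout, $\{i,j\}=\{1,2\}$.

\smallskip
\emph{Step 1: Separating the measures.} Choose a pair with $\Phi(\bar\theta_1,\bar\theta_2)>S-\eta$, and set
\[
c=\tfrac12\big(E(\bar\mu_1)+E(\bar\mu_2)\big),\qquad U_i^c(\theta)=U_i(\theta)-\tfrac1\e\|E(\mu)-c\|^2 .
\]
By the parallelogram law, for all $\theta_1,\theta_2$,
\begin{equation}\label{eq:par}
U_1^c(\theta_1)+U_2^c(\theta_2)-\frac{|\pi(\theta_1)-\pi(\theta_2)|^2}{2\e}=\Phi(\theta_1,\theta_2)-\frac{\|E(\mu_1)+E(\mu_2)-2c\|^2}{2\e}.
\end{equation}
Both sides exceed $S-\eta$ at $(\bar\theta_1,\bar\theta_2)$.

\smallskip
\emph{Step 2: Test functions in finite dimensions.} For $z\in\Oc$ let
\[
a_i(z)=\lim_{r\downarrow0}\ \sup\{U_i^c(\theta):|\pi(\theta)-z|<r\}.
\]
This function is finite and upper semicontinuous, and $U_i^c\le a_i\circ\pi$. It tends to $-\infty$ as $|z|\to\infty$, because $U_i+\delta w$ is bounded above. Hence $a_1(z_1)+a_2(z_2)-|z_1-z_2|^2/(2\e)$ attains its maximum, which exceeds $S-\eta$ by Step 1.

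Apply Lemma~\ref{lem:CI}. For a large $n$, let $z_i=z_i^n$ and let $\psi_i$ be a quadratic polynomial with $\nabla\psi_i(z_i)=p_i^n$ and Hessian $Y_i+\eta I$. We take $n$ so large that $Y_i^n<Y_i+\eta I$ and
\begin{equation}\label{eq:open}
a_1(z_1)+a_2(z_2)-\frac{|z_1-z_2|^2}{2\e}>S-\eta,\qquad\Big|\nabla\psi_i(z_i)-\frac{z_i-z_j}\e\Big|<\eta .
\end{equation}
Since $Y_i^n<Y_i+\eta I$, the point $z_i$ is the only maximizer of $a_i-\psi_i$ on some compact neighborhood $B_i$ of $z_i$ in $\Oc$. Let $X_i\in\Sb_{2d}$ be $Y_i$ with its time row and column deleted. Restricting the quadratic forms to vectors with zero time components shows that $X_1,X_2$ satisfy \eqref{eq:matrix}.

\smallskip
\emph{Step 3: Lifting to $\Theta$.} Fix $i$ and let $G=U_i^c-\psi_i\circ\pi$ on $\pi^{-1}(B_i)$. By the definition of $a_i$,
\begin{equation}\label{eq:G}
G\le(a_i-\psi_i)\circ\pi,\qquad\sup G=(a_i-\psi_i)(z_i).
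\end{equation}
Lemma~\ref{lem:var}, with $\eta/n$ in place of $\eta$, gives a function $g_i^n$ and a maximizer $\theta_i^n$ of $G(\theta)-\mu(g_i^n)$. For each $\theta\in\pi^{-1}(B_i)$ we have $G(\theta_i^n)\ge G(\theta)-\frac\eta n\int|x|^2d\mu$, so $G(\theta_i^n)\to\sup G$. By \eqref{eq:G}, every limit point of $\pi(\theta_i^n)$ maximizes $a_i-\psi_i$ on $B_i$. Therefore
\[
\pi(\theta_i^n)\to z_i,\qquad U_i^c(\theta_i^n)\to a_i(z_i).
\]
Put $\theta_i=\theta_i^n$ and $g_i=g_i^n$. Here $n$ is so large that, for both $i$, the point $\pi(\theta_i)$ is interior to $B_i$ relative to $\Oc$, and the strict inequalities \eqref{eq:open} remain true with $\pi(\theta_i)$, $U_i^c(\theta_i)$ in place of $z_i$, $a_i(z_i)$. Then $U_i-\phi_i$ has a local maximum at $\theta_i$, where $\phi_i$ is the test function
\[
\phi_i(\theta)=\psi_i(\pi(\theta))+\mu(g_i)+\tfrac1\e\|E(\mu)-c\|^2 .
\]

\smallskip
\emph{Step 4: The derivatives.} Let $e=E(\mu_1)+E(\mu_2)-2c$. By \eqref{eq:par} and the first inequality in \eqref{eq:open}, $\Phi(\theta_1,\theta_2)-\|e\|^2/(2\e)>S-\eta$. Since $\Phi\le S$, this gives both
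\[
\Phi(\theta_1,\theta_2)>S-\eta\qquad\text{and}\qquad\|e\|^2<2\e\eta .
\]
The former bounds $w(\theta_i)$, and hence $|m(\mu_i)|$, independently of $\eta$. Now $2(E(\mu_i)-c)=E(\mu_i)-E(\mu_j)+e$. So \eqref{eq:simple}, Lemma~\ref{lem:der}(a), \eqref{eq:P}, \eqref{eq:g} and the second inequality in \eqref{eq:open} give
\begin{gather*}
\pa_t\phi_i(\theta_i)=\frac{t_i-t_j}\e+O(\eta),\qquad
D\phi_i(\theta_i)=\frac{P(\theta_i,\theta_j)+A_{\mu_i}e}\e+O(\eta),\\
D^2\phi_i(\theta_i)=X_i+\eta I+\diag\big(0,\mu_i(\nabla^2g_i)\big).
\end{gather*}
We have $|\mu_i(\nabla^2g_i)|\le\eta$, and $\|A_{\mu_i}e\|=O(\sqrt\eta)$ by Lemma~\ref{lem:der}(b). All implied constants are independent of $\eta$, so the theorem follows by taking $\eta$ small.
\end{proof}

\section{Proof of the comparison theorem}\label{s:comp}

We argue by contradiction. Step 1 fixes the moment penalty, after which $\e$ is the only parameter. Step 2 locates the points given by Theorem~\ref{thm:ishii}, and Step 3 adds the two viscosity inequalities.

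\begin{proof}[Proof of Theorem~\ref{thm:comp}]
\emph{Step 1: Doubling the variables.} With $c_0$ from \eqref{eq:c0}, let
\[
K=L(c_0+3)+1,\qquad\chi(\theta)=e^{K(T-t)}w(\theta)\ge1 .
\]
Suppose that $u>v$ somewhere. Since $u-v$ is bounded above, the numbers
\[
\delta=\frac13\sup_\Theta\frac{u-v}\chi,\qquad\gamma=\frac12\sup_\Theta(u-v-2\delta\chi)
\]
are finite and positive. For $\e\in(0,\gamma)$, apply Theorem~\ref{thm:ishii} with
\[
U_1=u-\delta\chi,\qquad U_2=-v-\delta\chi,\qquad\kappa=\e,
\]
to obtain $\theta_i$, $X_i$ and $\phi_i$. Write $\chi_i=\chi(\theta_i)$ and $\ell=\ell(\theta_1,\theta_2)$. From now on constants are independent of $\e$, and $o(1)$ refers to $\e\downarrow0$.

\smallskip
\emph{Step 2: Estimates on the contact points.} The values on the diagonal show that $\sup\Phi\ge2\gamma$. Hence $\Phi(\theta_1,\theta_2)\ge\gamma$, and
\begin{equation}\label{eq:apriori}
\gamma+\delta(\chi_1+\chi_2)+\frac{d_F^2(\theta_1,\theta_2)}{2\e}\le u(\theta_1)-v(\theta_2)\le\sup u+\sup(-v).
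\end{equation}
Thus $w(\theta_1)$ and $w(\theta_2)$ are bounded, and $d_F(\theta_1,\theta_2)\to0$. Since $\int|x|^2d\mu=|m(\mu)|^2+\Tr V(\mu)$ and the means are bounded, we also have $|w(\theta_1)-w(\theta_2)|\le C\ell$.

Let $(i,j)=(1,2)$ if $u$ is Lipschitz in $(y,\mu)$, and $(i,j)=(2,1)$ otherwise. Replacing $\theta_i$ by $(t_i,y_j,\mu_j)$ increases $\Phi$ by at most $\e$, so
\[
\frac{\ell^2}{2\e}\le\e+U_i(\theta_i)-U_i(t_i,y_j,\mu_j)\le\e+C\ell .
\]
It follows that
\begin{equation}\label{eq:ell}
\ell\le C_1\e
\end{equation}
for some constant $C_1$. The Lipschitz semisolution is uniformly continuous on $(\Theta,d_F)$, so \eqref{eq:apriori} and the definition of $\delta$ give
\begin{equation}\label{eq:gap}
\gamma\le u(\theta_1)-v(\theta_2)=(u-v)(\theta_j)+o(1)\le3\delta(\chi_1+\chi_2)+o(1).
\end{equation}
If $\omega$ is a modulus of continuity of $u-v$ in time, the terminal condition gives $(u-v)(\theta_j)\le\omega(T-t_j)$. By \eqref{eq:gap}, $t_j$ stays away from $T$. Since $t_1-t_2\to0$, we have $t_1,t_2<T$ for small $\e$.

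\smallskip
\emph{Step 3: The viscosity inequalities.} Let $Q=P(\theta_1,\theta_2)/\e$. By \eqref{eq:jets}, Lemma~\ref{lem:der}(c) and \eqref{eq:ell},
\[
D\phi_1(\theta_1)=Q+O(\e),\qquad-D\phi_2(\theta_2)=Q+O(\e),\qquad\pa_t\phi_1(\theta_1)+\pa_t\phi_2(\theta_2)=O(\e).
\]
Test $u$ with $\phi_1+\delta\chi$ at $\theta_1$, and $v$ with $-\phi_2-\delta\chi$ at $\theta_2$. We have $\pa_t\chi=-K\chi$ and $w\,(\|D\chi\|+|D^2\chi|)\le c_0\chi$. The matrices $D^2\chi$ and $D^2\phi_i(\theta_i)-X_i$, $i=1,2$, are block diagonal, and the latter are $O(\e)$. Assumption~\ref{ass}(i) therefore yields
\begin{align*}
K\delta\chi_1-\pa_t\phi_1(\theta_1)&\le h(\theta_1,u(\theta_1),Q,X_1)+Lc_0\delta\chi_1+O(\e),\\
K\delta\chi_2-\pa_t\phi_2(\theta_2)&\le-h(\theta_2,v(\theta_2),Q,-X_2)+Lc_0\delta\chi_2+O(\e).
\end{align*}
By \eqref{eq:ell}, Assumption~\ref{ass}(ii) applies with $C=C_1$. Together with (i) and \eqref{eq:gap}, it gives
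\begin{align*}
&h(\theta_1,u(\theta_1),Q,X_1)-h(\theta_2,v(\theta_2),Q,-X_2)\\
&\qquad\le L|u(\theta_1)-v(\theta_2)|+\omega_{C_1}\big(d_F(\theta_1,\theta_2)\big)w(\theta_1)\le3L\delta(\chi_1+\chi_2)+o(1).
\end{align*}
Adding the two viscosity inequalities and using $K-L(c_0+3)=1$, we obtain
\[
2\delta\le\delta(\chi_1+\chi_2)\le o(1).
\]
As $\e\downarrow0$, this contradicts $\delta>0$.
\end{proof}

\end{document}
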